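\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\mathscr{L}^N}
\newcommand{\Fgpl}{F_{\gamma,p,\lambda}}
\newcommand{\Egpl}{E_{\gamma,p,\lambda}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the Gamma-liminf estimate for non-local approximations of Sobolev and BV norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gobbino and Picenni proved that the Gamma-liminf of the Brezis--Seeger--Van Schaftingen--Yung functionals dominates an explicit multiple of the Sobolev energy or of the total variation. We give a short and self-contained proof of their theorem, with the same constant, on every open set and in every dimension.

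The argument consists of a midpoint inequality for truncated difference quotients, integrated once against a dilation invariant measure.

\vspace{3ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 46E35, 26B30, 26D10.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the lower bound obtained by M.~Gobbino and N.~Picenni~\cite{GP} for the non-local functionals of~\cite{BSVY}.

We keep the notation of~\cite{GP}. Throughout, $N\geq 1$ is an integer, $\Omega\subseteq\R^N$ is open, and $\gamma>0$, $p\geq 1$, $\lambda>0$ are real numbers. To a measurable function $u:\Omega\to\R$ one associates the set
\begin{equation*}
\Egpl(u,\Omega):=\left\{(x,y)\in\Omega\times\Omega:|u(y)-u(x)|>\lambda|y-x|^{1+\gamma/p}\right\}
\end{equation*}
and the energy
\begin{equation}\label{defn:F}
\Fgpl(u,\Omega):=\lambda^p\iint_{\Egpl(u,\Omega)}|y-x|^{\gamma-N}\,dx\,dy.
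\end{equation}

The local counterpart of (\ref{defn:F}) is defined for $u\in L^1_\loc(\Omega)$, in terms of its distributional gradient, by
\begin{equation*}
F_p(u,\Omega):=\begin{cases}
\|\nabla u\|_{L^p(\Omega)}^p & \text{if $p>1$ and $\nabla u\in L^p(\Omega;\R^N)$},\\[0.5ex]
|Du|(\Omega) & \text{if $p=1$ and $Du$ is a finite Radon measure},\\[0.5ex]
+\infty & \text{otherwise}.
\end{cases}
\end{equation*}
The comparison between the two energies involves the constant
\begin{equation*}
C_{N,p}:=\int_{\s^{N-1}}|\langle e,\sigma\rangle|^p\,d\mathcal{H}^{N-1}(\sigma),
\end{equation*}
which is the same for all unit vectors $e\in\R^N$.

\paragraph{\textmd{\textit{Previous literature and Brezis' questions}}}

The family (\ref{defn:F}) appeared in~\cite{BVY} for $\gamma=N$, and was studied in~\cite{BSVY} for general $\gamma$. We recall the results on its behavior as $\lambda\to+\infty$ that are most relevant here.

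\begin{itemize}

\item (Pointwise limit) If $\nabla u\in L^p(\R^N;\R^N)$, then $\Fgpl(u,\R^N)$ tends to $\gamma^{-1}C_{N,p}F_p(u,\R^N)$ by~\cite[Theorem~1.1]{BSVY}. When $p=1$, jumps are counted with the factor $(\gamma+1)^{-1}$ in place of $\gamma^{-1}$ (see~\cite{Picenni24}).

\item (Lower bound without a priori regularity) In~\cite[Section~9]{Brezis23} and~\cite[Section~7]{BSVY} it was asked whether the liminf of $\Fgpl(u,\R^N)$ vanishes only for constant functions, whether it always controls $F_p(u,\R^N)$, and whether Gamma-convergence holds. For $\gamma=N$, Poliakovsky~\cite{Poliakovsky} used the Bourgain--Brezis--Mironescu formula~\cite{BBM} to show that the limsup controls $F_p(u,\R^N)$. The first two questions were settled in~\cite{GP} by means of Theorem~\ref{thm:main} below.

\item (Gamma-limit) Lin, Yang, Yang, Yuan and Zhang~\cite{Lin1,Lin2} proved Gamma-convergence to a multiple of $F_p$, on bounded Lipschitz domains and on $\R^N$. Their constant is defined through a cell problem.

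\item (A second proof of the lower bound) Inspired by work of Frank~\cite{Frank}, Dai, Yang, Yuan and Zhao showed in~\cite[Theorem~1.1(ii)]{DYYZ} that, if $U$ is a cube of side $\ell$, then
\begin{equation}\label{est:DYYZ}
\iint_{U\times U}\min\left\{|u(y)-u(x)|^p,\lambda^p|y-x|^{p+\gamma}\right\}dx\,dy\leq C\,\ell^{N+p}\Fgpl(u,U),
\end{equation}
with $C=C(N,p,\gamma)$. They deduced the Gamma-liminf estimate with an unspecified positive constant~\cite[Corollary~1.5]{DYYZ}. This is the simplest earlier argument that we know.

\end{itemize}

For negative values of $\gamma$ we refer to~\cite{BN,Picenni26,DYYZ}, and for metric measure spaces to~\cite{DHYYZ}.

\paragraph{\textmd{\textit{Our contribution}}}

We give a new proof of~\cite[Theorem~1.1]{GP}, including the explicit constant. The statement is as follows.

\begin{thm}[Gobbino--Picenni]\label{thm:main}
For every $\gamma>0$, every $p\geq 1$, every open set $\Omega\subseteq\R^N$, and every $u\in L^1_\loc(\Omega)$, one has
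\begin{equation*}
\Gamma\mbox{--}\liminf_{\lambda\to+\infty}\Fgpl(u,\Omega)\geq C_{N,p}\cdot\frac{\log 2}{2^{\gamma+1}-1}\cdot F_p(u,\Omega).
\end{equation*}
That is, whenever $u_\lambda\to u$ in $L^1_\loc(\Omega)$ as $\lambda\to+\infty$,
\begin{equation}\label{th:main}
\liminf_{\lambda\to+\infty}\Fgpl(u_\lambda,\Omega)\geq C_{N,p}\cdot\frac{\log 2}{2^{\gamma+1}-1}\cdot F_p(u,\Omega).
\end{equation}
\end{thm}

None of the results recalled above is used in the proof.

\begin{rmk}[Weaker assumptions]
The convergence of $u_\lambda$ serves only to extract a sequence that converges almost everywhere. Hence (\ref{th:main}) also holds for measurable functions $u_\lambda$ that converge to $u\in L^1_\loc(\Omega)$ locally in measure.
\end{rmk}

\paragraph{\textmd{\textit{Overview of the technique}}}

Take the $p$-th power of the modulus of the difference quotient with step $h\in\R^N$, truncate it at the level $\lambda^p|h|^\gamma$, and call $T(h)$ its integral. Without truncation, convexity would give $T(2h)\leq T(h)$. With truncation there is an error, but only at points where the level is exceeded, and these are the points counted by (\ref{defn:F}). The outcome is
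\begin{equation*}
T(2h)-T(h)\leq(2^{\gamma+1}-1)\,G(h),
\end{equation*}
where the integral of $G$ with respect to $dh/|h|^N$ is at most $\Fgpl$.

We integrate this inequality over $|h|<r$. Since $dh/|h|^N$ is invariant under dilations, the left-hand side becomes the integral of $T$ over the annulus $r<|h|<2r$. There the truncation disappears as $\lambda\to+\infty$, and we are left with ordinary difference quotients, which produce $C_{N,p}\log 2\cdot F_p$ as $r\to 0^+$.

\paragraph{\textmd{\textit{Comparison with earlier arguments}}}

The proof in~\cite{GP} passes to dimension one by slicing, and then to a cell problem by localizing between Lebesgue points. The cell problem is treated by writing the energy as an average of dyadic functionals, which are estimated through a recursive selection of dyadic intervals. We need none of these steps, although the underlying idea of bisecting a segment is already there.

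The closest work is~\cite{DYYZ}. It uses the same truncation, it works directly in $\R^N$, and it compares truncated differences at two consecutive scales; a related comparison is in~\cite[Lemma~2]{Frank}. Our Proposition~\ref{prop:doubling} is a variant of the recursion in the proof of~\cite[Lemma~2.2(ii)]{DYYZ}. That recursion concerns first powers and is iterated along a dyadic martingale. The $p$-th power of the resulting series is then estimated~\cite[Lemma~2.1]{DYYZ}, the rescaled kernels are summed~\cite[Lemma~2.3]{DYYZ}, and finally the gradient is recovered from the estimate (\ref{est:DYYZ}) on cubes.

Our argument differs in two respects. First, we take $p$-th powers before comparing the two scales, and we do so keeping the coefficient of $T(h)$ exactly equal to one. Second, this coefficient allows us to replace the iteration and both summation lemmas by a single subtraction, the one familiar from Frullani integrals. The resulting estimate is rotation invariant and needs no decomposition into cubes, and it leads directly to the constant of~\cite{GP}.

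The last step, from difference quotients to the gradient, is the classical lower bound of~\cite{BBM} for a particular kernel. We include its proof, which is the mollification argument of~\cite{Brezis02}, attributed there to E.~Stein.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:truncated} contains the two estimates for $T$, in which $\lambda$ is fixed. In section~\ref{sec:proof} we pass to the limit and obtain Theorem~\ref{thm:main}.

\section{The truncated functional}\label{sec:truncated}

Given an open set $U\subseteq\R^N$, a measurable function $v:U\to\R$, and $h\in\R^N\setminus\{0\}$, we write
\begin{equation*}
U_h:=\left\{x\in\R^N:[x,x+h]\subseteq U\right\},
\qquad
Q_hv(x):=\frac{v(x+h)-v(x)}{|h|}\quad\forall x\in U_h,
\end{equation*}
where $[x,x+h]$ is the closed segment from $x$ to $x+h$. The condition $x\in U_h$ defines an open set of pairs $(x,h)$.

In the rest of this section $U$ is \emph{bounded}, and $U$, $v$, $\lambda$ are fixed. Denoting the Lebesgue measure by $\Leb$, we set
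\begin{align}
T(h)&:=\int_{U_h}\min\left\{|Q_hv(x)|^p,\lambda^p|h|^\gamma\right\}dx,
\label{defn:T}\\[0.5ex]
G(h)&:=\lambda^p|h|^\gamma\,\Leb\left(\left\{x\in U_h:|Q_hv(x)|^p>\lambda^p|h|^\gamma\right\}\right).
\label{defn:G}
\end{align}
The inequality in (\ref{defn:G}) says that $(x,x+h)\in\Egpl(v,U)$. Therefore the substitution $y=x+h$ in (\ref{defn:F}) gives
\begin{equation}\label{est:G}
\int_{\R^N}G(h)\,\frac{dh}{|h|^N}\leq\Fgpl(v,U).
\end{equation}

The first estimate controls the growth of $T$ when the step is doubled.

\begin{prop}[Midpoint inequality]\label{prop:doubling}
For every $h\neq 0$ one has
\begin{equation}\label{th:doubling}
T(2h)\leq T(h)+(2^{\gamma+1}-1)\,G(h).
\end{equation}
\end{prop}

The second estimate is the integrated form of the first.

\begin{prop}[Estimate on annuli]\label{prop:annulus}
For every $r>0$ one has
\begin{equation}\label{th:annulus}
\int_{r<|h|<2r}T(h)\,\frac{dh}{|h|^N}\leq(2^{\gamma+1}-1)\,\Fgpl(v,U).
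\end{equation}
\end{prop}

\begin{rmk}[Convex sets]
Although we do not need this fact, (\ref{th:annulus}) implies (\ref{est:DYYZ}). Indeed, let $U$ be any convex open set of diameter $d\in(0,+\infty)$. The left-hand side of (\ref{est:DYYZ}), with $v$ in place of $u$, is equal to $\int_{|h|<d}|h|^pT(h)\,dh$. Multiplying (\ref{th:annulus}) by $(2r)^{N+p}$ and summing over $r=d/2,d/4,\ldots$, we bound it by
\begin{equation*}
\frac{2^{\gamma+1}-1}{1-2^{-N-p}}\,d^{N+p}\,\Fgpl(v,U).
\end{equation*}
\end{rmk}

\subsection{Proof of Proposition~\ref{prop:doubling}}

Set $t:=\lambda^p|h|^\gamma$ and $\varphi(s):=\min\{s,2^{\gamma+1}t\}$. The function $\varphi$ is nondecreasing and subadditive on $[0,+\infty)$.

If $x\in U_{2h}$, then both $x$ and $x+h$ lie in $U_h$, and $Q_{2h}v(x)$ is the average of $Q_hv(x)$ and $Q_hv(x+h)$. By convexity,
\begin{equation*}
2|Q_{2h}v(x)|^p\leq|Q_hv(x)|^p+|Q_hv(x+h)|^p,
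\end{equation*}
and applying $\varphi$ we find
\begin{equation*}
2\min\left\{|Q_{2h}v(x)|^p,2^\gamma t\right\}\leq\varphi\left(|Q_hv(x)|^p\right)+\varphi\left(|Q_hv(x+h)|^p\right).
\end{equation*}
Since $2^\gamma t=\lambda^p|2h|^\gamma$, integrating over $U_{2h}$ and dividing by $2$ gives
\begin{equation*}
T(2h)\leq\int_{U_h}\varphi\left(|Q_hv(x)|^p\right)dx.
\end{equation*}
This proves (\ref{th:doubling}), because $\varphi(s)-\min\{s,t\}$ vanishes for $s\leq t$, and is at most $(2^{\gamma+1}-1)t$ for $s>t$.
\qed

\subsection{Proof of Proposition~\ref{prop:annulus}}

We integrate (\ref{th:doubling}) over $|h|<r$ with respect to $dh/|h|^N$. This measure is invariant under $h\mapsto 2h$, so by (\ref{est:G}) we obtain
\begin{equation*}
\int_{|h|<2r}T(h)\,\frac{dh}{|h|^N}\leq\int_{|h|<r}T(h)\,\frac{dh}{|h|^N}+(2^{\gamma+1}-1)\,\Fgpl(v,U).
\end{equation*}
The integral on the right is finite, because $T(h)\leq\lambda^p|h|^\gamma\Leb(U)$ and $\gamma>0$. Subtracting it from both sides yields (\ref{th:annulus}).
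\qed

\section{Proof of the main result}\label{sec:proof}

We first recall how a bound for difference quotients turns into a bound for the gradient (compare~\cite{BBM,Brezis02}).

\begin{prop}[From difference quotients to the gradient]\label{prop:gradient}
Suppose that $u\in L^1_\loc(\Omega)$ and $K\in[0,+\infty)$ satisfy
\begin{equation}\label{hp:gradient}
\int_{r<|h|<2r}\frac{dh}{|h|^N}\int_{\Omega_h}|Q_hu(x)|^p\,dx\leq K
\qquad\forall r>0.
\end{equation}
Then $C_{N,p}\log 2\cdot F_p(u,\Omega)\leq K$.
\end{prop}

\begin{proof}
Fix $\Phi\in C^\infty_c(\Omega;\R^N)$ with support $S$, and choose $\delta>0$ such that the $2\delta$-neighborhood of $S$ lies in $\Omega$. For $0<\ep<\delta$ let $w_\ep:=u*\rho_\ep$, where $\rho_\ep\geq 0$ is a standard mollifier supported in $\{|z|\leq\ep\}$. The function $w_\ep$ is smooth in the $\delta$-neighborhood of $S$.

If $|z|\leq\ep$ and $0<|h|<\delta$, then $S-z\subseteq\Omega_h$. Hence, by Jensen's inequality,
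\begin{equation*}
\int_S|Q_hw_\ep(x)|^p\,dx\leq\int_{|z|\leq\ep}\rho_\ep(z)\,dz\int_S|Q_hu(x-z)|^p\,dx\leq\int_{\Omega_h}|Q_hu(x)|^p\,dx.
\end{equation*}
We insert this into (\ref{hp:gradient}) with $r<\delta/2$, we substitute $h=r\xi$, and we let $r\to 0^+$. Since $Q_{r\xi}w_\ep(x)\to\langle\nabla w_\ep(x),\xi/|\xi|\rangle$, Fatou's lemma and polar coordinates give
\begin{equation*}
K\geq\int_Sdx\int_{1<|\xi|<2}\left|\left\langle\nabla w_\ep(x),\frac{\xi}{|\xi|}\right\rangle\right|^p\frac{d\xi}{|\xi|^N}=C_{N,p}\log 2\int_S|\nabla w_\ep(x)|^p\,dx.
\end{equation*}
As $w_\ep\to u$ in $L^1(S)$, it follows from H\"older's inequality that
\begin{equation*}
\left|\int_\Omega u\operatorname{div}\Phi\,dx\right|=\lim_{\ep\to 0^+}\left|\int_S\langle\nabla w_\ep,\Phi\rangle\,dx\right|\leq\left(\frac{K}{C_{N,p}\log 2}\right)^{1/p}\|\Phi\|_{L^{p'}(\Omega)},
\end{equation*}
where $p'\in(1,+\infty]$ is the conjugate exponent of $p$. Since $\Phi$ is arbitrary, the conclusion follows from the Riesz representation theorem, for $L^{p'}$ if $p>1$ and for $C_0$ if $p=1$.
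\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L$ be the left-hand side of (\ref{th:main}), which we may assume to be finite. Choose $\lambda_n\to+\infty$ such that
\begin{equation*}
F_{\gamma,p,\lambda_n}(u_{\lambda_n},\Omega)\to L
\qquad\text{and}\qquad
u_{\lambda_n}\to u\ \text{ almost everywhere in }\Omega.
\end{equation*}
Let $T_n$ be the function (\ref{defn:T}) corresponding to $\lambda=\lambda_n$, $v=u_{\lambda_n}$, and the bounded open set $U^n:=\Omega\cap\{|x|<n\}$.

Fix $h\neq 0$. The sets $(U^n)_h$ increase to $\Omega_h$, the quotients $Q_hu_{\lambda_n}$ converge to $Q_hu$ almost everywhere in $\Omega_h$, and the levels $\lambda_n^p|h|^\gamma$ tend to $+\infty$. By Fatou's lemma,
\begin{equation*}
\int_{\Omega_h}|Q_hu(x)|^p\,dx\leq\liminf_{n\to+\infty}T_n(h).
\end{equation*}
We now apply Fatou's lemma in the variable $h$, and then Proposition~\ref{prop:annulus} together with the inclusion $U^n\subseteq\Omega$. For every $r>0$ we get
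\begin{equation*}
\int_{r<|h|<2r}\frac{dh}{|h|^N}\int_{\Omega_h}|Q_hu(x)|^p\,dx\leq\liminf_{n\to+\infty}\int_{r<|h|<2r}T_n(h)\,\frac{dh}{|h|^N}\leq(2^{\gamma+1}-1)\,L.
\end{equation*}
Proposition~\ref{prop:gradient} then gives $C_{N,p}\log 2\cdot F_p(u,\Omega)\leq(2^{\gamma+1}-1)\,L$, which is (\ref{th:main}).
\qed

\begin{thebibliography}{99}

\bibitem{BBM}
J.~Bourgain, H.~Brezis, P.~Mironescu.
Another look at Sobolev spaces.
In \emph{Optimal control and partial differential equations}, IOS, Amsterdam, 2001, 439--455.

\bibitem{BN}
J.~Bourgain, H.-M.~Nguyen.
A new characterization of Sobolev spaces.
\emph{C. R. Math. Acad. Sci. Paris} \textbf{343} (2006), 75--80.

\bibitem{Brezis02}
H.~Brezis.
How to recognize constant functions. Connections with Sobolev spaces.
\emph{Russian Math. Surveys} \textbf{57} (2002), 693--708.

\bibitem{Brezis23}
H.~Brezis.
Some of my favorite open problems.
\emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} \textbf{34} (2023), 307--335.

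\bibitem{BSVY}
H.~Brezis, A.~Seeger, J.~Van Schaftingen, P.-L.~Yung.
Families of functionals representing Sobolev norms.
\emph{Anal. PDE} \textbf{17} (2024), 943--979.

\bibitem{BVY}
H.~Brezis, J.~Van Schaftingen, P.-L.~Yung.
A surprising formula for Sobolev norms.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{118} (2021), e2025254118.

\bibitem{DHYYZ}
F.~Dai, T.~P.~Hyt\"onen, D.~Yang, W.~Yuan, Y.~Zhao.
Sharp nonlocal Poincar\'e inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces.
Preprint (2026), arXiv:2610.40743.

\bibitem{DYYZ}
F.~Dai, D.~Yang, W.~Yuan, Y.~Zhao.
Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets.
Preprint (2026), arXiv:2610.04259.

\bibitem{Frank}
R.~L.~Frank.
Another characterization of $\dot W^{1,p}(\R^d)$.
Preprint (2026), arXiv:2610.03426.

\bibitem{GP}
M.~Gobbino, N.~Picenni.
Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms.
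\emph{J. Funct. Anal.} \textbf{289} (2025), 111106; arXiv:2311.05560.

\bibitem{Lin1}
X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang.
$\Gamma$-convergence of weak-type nonlocal functionals on bounded domains.
Preprint (2026), arXiv:2608.18414.

\bibitem{Lin2}
X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang.
Gamma-convergence of weak-type nonlocal functionals.
Preprint (2026), arXiv:2610.07001.

\bibitem{Picenni24}
N.~Picenni.
New estimates for a class of non-local approximations of the total variation.
\emph{J. Funct. Anal.} \textbf{287} (2024), 110419.

\bibitem{Picenni26}
N.~Picenni.
Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals.
Preprint (2026), arXiv:2610.05929.

\bibitem{Poliakovsky}
A.~Poliakovsky.
Some remarks on a formula for Sobolev norms due to Brezis, Van Schaftingen and Yung.
\emph{J. Funct. Anal.} \textbf{282} (2022), 109312.

\end{thebibliography}

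\end{document}
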